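\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\cxle}{\lesssim_{\mathrm{cx}}}
\newcommand{\projcxle}{\lesssim_{\mathrm{1d\text{-}proj\text{-}cx}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Convex Order Beyond Two Gaussian Components:\\[0.3ex]
Counterexamples, Algebraic Criteria and Dilation Bounds}
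\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jourdain and Pag\`es gave two conditions for a centred Gaussian distribution on \(\R^d\) to be dominated in convex order by a mixture of \(n\) centred Gaussian distributions: a necessary one, based on one-dimensional projections, and a sufficient one, based on a Gaussian coupling. Gu\'eant recently proved that they coincide for \(n=2\) and asked what happens for \(n\ge3\). We answer this question for every dimension, number of components and choice of weights. As soon as \(d\ge2\) and \(n\ge3\), the first condition is not sufficient and the second is not necessary. In fact, the set of covariance matrices for which convex order holds is then not semialgebraic, so no criterion of this kind can characterise it. Nevertheless, ordered projections always imply convex order after a dilation of the mixture. We show that the smallest such factor is of order \(\sqrt{\min(d,n)}\). The smallest factor valid in all dimensions does not depend on the weights and lies between \(\sqrt n/2\) and \((1+\sqrt n)/2\). We also prove that the coupling condition is equivalent to convex order between samples of every size, and we compute exactly how conservative it can be in each dimension.
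\end{abstract}

\section{Introduction}

\subsection{Convex order and one-dimensional projections}

Convex order compares the dispersion of two risks with the same mean. For integrable \(\R^d\)-valued random variables \(X\) and \(Y\), it is defined by
\[
    X\cxle Y
    \quad\Longleftrightarrow\quad
    \E[\phi(X)]\le\E[\phi(Y)]\quad\text{for all convex }\phi:\R^d\to\R.
\]
It is enough to test Lipschitz convex functions; see, for instance, \cite[Lemma~8]{Gueant}. A weaker comparison, which is easier to check, involves only linear combinations of the coordinates:\footnote{We follow the notation of \cite{Gueant}. A prime denotes transposition and \(\|\cdot\|\) is the Euclidean norm. The sets of real \(d\times d\) matrices, positive semidefinite matrices and positive definite matrices are \(\mathcal M_d\), \(\mathcal S_d^+\) and \(\mathcal S_d^{++}\).}
\[
    X\projcxle Y
    \quad\Longleftrightarrow\quad
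    \forall\xi\in\R^d,\ \xi'X\cxle\xi'Y.
\]
The two orders differ when \(d\ge2\). Pinelis gave a finitely supported example and Gu\'eant gave radial ones; see \cite[Theorems~1 and~2]{Gueant}. They do agree on centred Gaussian distributions, where both reduce to the order of the covariance matrices.

\subsection{A Gaussian distribution against a Gaussian mixture}

Throughout, \(p=(p_1,\ldots,p_n)\) is a vector of positive weights with sum \(1\). Given \(\Sigma,\Sigma_1,\ldots,\Sigma_n\in\mathcal S_d^+\), we consider
\begin{equation}\label{eq:setting}
    X\sim\Gauss(0,\Sigma)
    \quad\text{and}\quad
    Y\sim\sum_{i=1}^np_i\,\Gauss(0,\Sigma_i).
\end{equation}
Jourdain and Pag\`es~\cite{JP} were led to this comparison by the propagation of convexity along Euler schemes. They showed that \(X\projcxle Y\) is equivalent to
\begin{equation}\label{eq:P}\tag{P}
    \forall\xi\in\R^d,\quad
    \sqrt{\xi'\Sigma\xi}\le\sum_{i=1}^np_i\sqrt{\xi'\Sigma_i\xi}.
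\end{equation}
With \(P=(p_1I_d\ \cdots\ p_nI_d)\), they also introduced the Gaussian coupling condition
\begin{equation}\label{eq:G}\tag{G}
    \exists\,\Gamma\in\mathcal S_{nd}^+\text{ with diagonal blocks }\Sigma_1,\ldots,\Sigma_n
    \text{ such that }\Sigma\le P\Gamma P',
\end{equation}
and proved in \cite[Theorem~1.1]{JP} that
\begin{equation}\label{eq:chain}
    \eqref{eq:G}\quad\Longrightarrow\quad X\cxle Y\quad\Longrightarrow\quad\eqref{eq:P}.
\end{equation}
They obtained the converse implications in several cases, including \(d=1\) and commuting matrices. They expected \eqref{eq:G} to be strictly stronger than \eqref{eq:P} in general, but had no example.

Gu\'eant \cite[Theorem~4 and Remark~11]{Gueant} then proved that the three conditions in \eqref{eq:chain} are equivalent for \(n=2\), in every dimension. He left open whether projections characterise convex order for \(n\ge3\), and how this depends on \(d\).

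\subsection{Three components or more}

We first show that the known cases \(d=1\) and \(n\le2\) are the only ones in which the equivalence holds for all covariance matrices. For all \(d\ge2\), all \(n\ge3\) and all weights, Theorem~\ref{thm:counterexample} gives explicit positive definite matrices for which \eqref{eq:P} holds and convex order fails.

One could still hope that \eqref{eq:G}, or some refinement of \eqref{eq:G} or \eqref{eq:P}, is the right criterion. Theorem~\ref{thm:classification} excludes this: for \(d\ge2\) and \(n\ge3\), the set of \((\Sigma,\Sigma_1,\ldots,\Sigma_n)\) for which \(X\cxle Y\) is not semialgebraic. It therefore cannot be described by finitely many polynomial or linear matrix inequalities, even with quantifiers over finitely many auxiliary real variables. In particular, both implications in \eqref{eq:chain} are strict.

The two-component theorem does extend to all \(n\) in a quantitative form. Set
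\begin{equation}\label{eq:constants}
    \lambda_d=\frac{d\,\Gamma\left(\frac d2\right)}{\sqrt\pi\,\Gamma\left(\frac{d+1}2\right)}
    \quad\text{and}\quad
    c_{d,n}=\min\left\{\sqrt{\lceil n/2\rceil},\ \frac{1+\sqrt n}2,\ \lambda_d\right\}.
\end{equation}
Here \(\lambda_1=1\), \(\lambda_2=4/\pi\), \(\lambda_3=3/2\), and \(\lambda_d\sim\sqrt{2d/\pi}\) as \(d\to+\infty\). Theorem~\ref{thm:dilation} states that
\[
    X\projcxle Y\quad\Longrightarrow\quad X\cxle c_{d,n}Y.
\]
Since \(c_{d,2}=1\), this contains Gu\'eant's theorem. By Theorem~\ref{thm:optimality}, the factor \(c_{d,n}\) is optimal up to a universal multiplicative constant, for all \(d\), \(n\) and \(p\). Among factors that do not depend on \(d\), the factor \((1+\sqrt n)/2\) is optimal up to an additive error of at most \(1/2\).

These bounds rest on Theorem~\ref{thm:coupling}, which identifies what \eqref{eq:G} expresses: convex order between samples of arbitrary size, when the mixture component is drawn once for the whole sample. Finally, Theorem~\ref{thm:conservative} shows that \(\lambda_d\) is exactly the worst-case dilation needed to pass from convex order to \eqref{eq:G} in dimension \(d\).

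Section~\ref{sec:negative} contains the negative results, which all come from one planar family. Section~\ref{sec:positive} treats the coupling condition and the dilation bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Limitations of matrix criteria beyond two components}\label{sec:negative}

We construct a planar family in which convex order fails although the projections are ordered. We then show that the failure is repaired by a dilation which is smaller than every power of the parameter of the family. This behaviour is impossible for a semialgebraic condition.

\subsection{A counterexample built on triangular matrices}

If the test function \(x\mapsto|x_1|\) has the same expectation under two ordered distributions, then their densities can be compared along the line \(\{x_1=0\}\).

\begin{lemma}[Comparison along a line]\label{lem:line}
Let \(X\) and \(Y\) be \(\R^2\)-valued random variables with continuous densities \(f_X\) and \(f_Y\), both bounded by \(Ce^{-c\|x\|^2}\) for some \(c,C>0\). If \(X\cxle Y\) and \(\E[|e_1'X|]=\E[|e_1'Y|]\), then, for all integers \(k\ge1\),
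\[
    \int_\R t^{2k}f_X(0,t)\,dt\le\int_\R t^{2k}f_Y(0,t)\,dt.
\]
\end{lemma}

\begin{proof}
For \(L>0\), the function
\[
    x\longmapsto\max\bigl(L|x_1|,|x_2|^k\bigr)=L|x_1|+\bigl(|x_2|^k-L|x_1|\bigr)_+
\]
is convex. The term \(L|x_1|\) has the same expectation under both distributions. Hence the quantity
\[
    L\int_{\R^2}\bigl(|x_2|^k-L|x_1|\bigr)_+f(x)\,dx
    =\int_{\R^2}\bigl(|t|^k-|u|\bigr)_+f(u/L,t)\,du\,dt
\]
is no larger for \(f=f_X\) than for \(f=f_Y\). By dominated convergence, it tends to \(\int_\R t^{2k}f(0,t)\,dt\) as \(L\to+\infty\).
\end{proof}

Fix \(n\ge3\) and weights \(p\). Choose vectors \(h_i=(a_i,b_i)'\in\R^2\) such that
\begin{equation}\label{eq:h}
    \sum_{i=1}^np_ih_i=0,\qquad
    \max_i\|h_i\|\le\frac12
    \qquad\text{and}\qquad
    \operatorname{span}(h_1,\ldots,h_n)=\R^2.
\end{equation}
For example, take a small multiple of \(\bigl(e_1/p_1,\ e_2/p_2,\ -(e_1+e_2)/p_3,\ 0,\ldots,0\bigr)\). This is the only step that requires \(n\ge3\). Let \(\rho>0\) be the smallest eigenvalue of \(\sum_ip_ih_ih_i'\), and set
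\[
    K_i=I_2+h_ie_1'=\begin{pmatrix}1+a_i&0\\b_i&1\end{pmatrix}.
\]
With \(Z=(Z_1,Z_2)'\sim\Gauss(0,I_2)\) and \(s\ge1\), our family is
\begin{equation}\label{eq:family}
    X_s=(Z_1,sZ_2)'
    \quad\text{and}\quad
    Y_*\sim\sum_{i=1}^np_i\,\Gauss(0,K_iK_i').
\end{equation}

\begin{proposition}[The planar family]\label{prop:family}
We have \(X_s\projcxle Y_*\) whenever \(1\le s^2\le1+\rho/4\), but \(X_s\not\cxle Y_*\) for all \(s>1\).
\end{proposition}

\begin{proof}
Fix \(\xi\in\sphere1\) and set \(g(u)=\sqrt{(\xi_1+u)^2+\xi_2^2}\), so that \(\|K_i'\xi\|=g(h_i'\xi)\). For \(|u|\le1/2\), we have \(1/2\le g(u)\le3/2\), and the second derivative of \(g\) is \(\xi_2^2/g(u)^3\ge\xi_2^2/4\). Thus \(g(u)\ge1+\xi_1u+\xi_2^2u^2/8\) on this interval. If \(s^2\le1+\rho/4\), then \eqref{eq:h} gives
\[
    \sum_{i=1}^np_i\|K_i'\xi\|
    \ge1+\frac{\rho\,\xi_2^2}8
    \ge\sqrt{1+\frac{\rho\,\xi_2^2}4}
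    \ge\sqrt{\xi_1^2+s^2\xi_2^2}.
\]
This is \eqref{eq:P}.

Suppose now that \(X_s\cxle Y_*\). Since \(1+a_i>0\) and \(\sum_ip_i(1+a_i)=1\), we have \(\E[|e_1'X_s|]=\E[|e_1'Y_*|]\). Since \(K_ie_2=e_2\) and \(\det K_i=1+a_i\),
\[
    f_{X_s}(0,t)=\frac{e^{-t^2/(2s^2)}}{2\pi s}
    \quad\text{and}\quad
    f_{Y_*}(0,t)=\frac{e^{-t^2/2}}{2\pi}\sum_{i=1}^n\frac{p_i}{1+a_i}.
\]
Lemma~\ref{lem:line} yields \(s^{2k}\le\sum_ip_i/(1+a_i)\le2\) for all \(k\ge1\). Hence \(s\le1\).
\end{proof}

\begin{theorem}[Counterexample for all weights]\label{thm:counterexample}
Let \(d\ge2\) and \(n\ge3\). For all weights \(p\), there exist \(\Sigma,\Sigma_1,\ldots,\Sigma_n\in\mathcal S_d^{++}\) such that the random variables in \eqref{eq:setting} satisfy
\[
    X\projcxle Y\quad\text{but}\quad X\not\cxle Y.
\]
\end{theorem}

\begin{proof}
For \(d=2\), use Proposition~\ref{prop:family} with \(s^2=1+\rho/4\). For \(d>2\), let \(W\sim\Gauss(0,I_{d-2})\) be independent of \((X_s,Y_*)\). For all \(c>0\),
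\begin{equation}\label{eq:padding}
    (X_s,W)\cxle(cY_*,W)\quad\Longleftrightarrow\quad X_s\cxle cY_*.
\end{equation}
Indeed, one implication follows by projecting on the first two coordinates and the other by conditioning on \(W\). The same argument applies to \(\projcxle\). The pair formed by \((X_s,W)\) and \((Y_*,W)\) therefore has the required properties.
\end{proof}

\begin{remark}[A numerical instance]
Take \(p=(\frac13,\frac13,\frac13)\), \(h_1=(\frac12,0)'\) and \(h_{2,3}=(-\frac14,\pm\frac{\sqrt3}4)'\). Then \(\rho=1/8\), and the counterexample is
\[
    \Sigma=\begin{pmatrix}1&0\\0&\frac{33}{32}\end{pmatrix},\qquad
    \Sigma_1=\begin{pmatrix}\frac94&0\\0&1\end{pmatrix},\qquad
    \Sigma_{2,3}=\frac1{16}\begin{pmatrix}9&\pm3\sqrt3\\\pm3\sqrt3&19\end{pmatrix}.
\]
\end{remark}

\subsection{A failure smaller than every power}

When \(s\) is close to \(1\), the proof above detects the failure of convex order only through moments of very high order. This suggests that the obstruction lies far in the tails and that a tiny dilation removes it. We prove this by means of three estimates.

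Let \(\Phi\) be the set of smooth, even, convex functions \(\phi:\R^2\to\R\) such that \(\phi(0)=0\) and every derivative of positive order is bounded. Such functions are nonnegative. They suffice to test convex order between symmetric distributions: starting from a Lipschitz convex function, one mollifies it, takes its even part and subtracts a constant. For \(b>0\) and \(\phi\in\Phi\), we write
\[
    w_b(x)=e^{-b\|x\|^2/2}
    \quad\text{and}\quad
    D(\phi)=\E[\phi(Y_*)]-\E[\phi(Z)].
\]
We set \(p_{\min}=\min_ip_i\). Integrals without a domain are Lebesgue integrals over \(\R^2\), and \(\Delta\) is the Laplacian. Constants may depend on \(p\) and on the \(h_i\), but never on \(\phi\).

\begin{lemma}[The gain from mixing]\label{lem:gain}
For all \(\theta>0\), there exists \(C>0\) such that
\[
    \forall\phi\in\Phi,\quad\int x_1^2\,\Delta\phi\;w_{1+\theta}\le C\,D(\phi).
\]
\end{lemma}

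\begin{proof}
The function \(F:h\in\R^2\mapsto\E[\phi(Z+Z_1h)]\) is smooth and convex. Hence \(\widetilde F(h)=F(h)-F(0)-h'\nabla F(0)\) is convex and nonnegative. By \eqref{eq:h}, \(D(\phi)=\sum_ip_i\widetilde F(h_i)\). It follows that \(\widetilde F\le D(\phi)/p_{\min}\) on the convex hull \(H\) of the \(h_i\).

By \eqref{eq:h}, every nonzero linear form is positive at some \(h_i\), so \(0\) is an interior point of \(H\). Choose \(r\in(0,1)\) such that \(re_1,re_2\in H\) and \((1-r)^{-2}\le1+\theta\). For \(j\in\{1,2\}\), Taylor's formula gives
\[
    \widetilde F(re_j)=\int_0^r(r-t)\,\E\bigl[Z_1^2\,\partial_{jj}\phi(Z+tZ_1e_j)\bigr]\,dt.
\]
For \(t\in[0,r]\), the matrix \(I_2+te_je_1'\) has determinant in \([1,2]\), and its inverse has operator norm at most \((1-r)^{-1}\). The density of \(V=Z+tZ_1e_j\) is therefore at least \(w_{1+\theta}/(4\pi)\). Moreover, \(Z_1^2\ge V_1^2/4\) and \(\partial_{jj}\phi\ge0\). Thus
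\[
    \frac{D(\phi)}{p_{\min}}\ge\widetilde F(re_j)\ge\frac{r^2}{32\pi}\int x_1^2\,\partial_{jj}\phi\;w_{1+\theta}.
\]
Summing over \(j\) proves the lemma.
\end{proof}

The weight in Lemma~\ref{lem:gain} vanishes on \(\{x_1=0\}\). The next estimate shows that a weight of this type still controls the second derivative in the direction of that line.

\begin{lemma}[A weighted inequality for convex functions]\label{lem:weighted}
For all \(b\in(0,1]\) and \(\phi\in\Phi\),
\[
    2\int\partial_{22}\phi\;w_b\le\int x_1^2(5+x_2^2)\,\Delta\phi\;w_b.
\]
\end{lemma}

\begin{proof}
The function \(\chi=x_1^2w_b\) satisfies
\[
\begin{aligned}
    \partial_{11}\chi&=(2-5bx_1^2+b^2x_1^4)\,w_b\ge(2-5x_1^2)\,w_b,\\
    \partial_{22}\chi&=x_1^2(b^2x_2^2-b)\,w_b\le x_1^2x_2^2\,w_b.
\end{aligned}
\]
Integration by parts gives \(\int\partial_{22}\phi\,\partial_{11}\chi=\int\partial_{11}\phi\,\partial_{22}\chi\). Since \(\partial_{11}\phi\) and \(\partial_{22}\phi\) are nonnegative, we obtain
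\[
    2\int\partial_{22}\phi\;w_b\le\int\bigl(5x_1^2\,\partial_{22}\phi+x_1^2x_2^2\,\partial_{11}\phi\bigr)\,w_b.
\]
Both second derivatives are at most \(\Delta\phi\).
\end{proof}

\begin{lemma}[Control of the tails]\label{lem:tails}
There exist \(\beta\in(0,1)\) and \(C>0\) such that
\[
    \forall\phi\in\Phi,\quad\int\Delta\phi\;w_\beta\le C\,\E[\phi(Y_*)].
\]
\end{lemma}

\begin{proof}
Let \(\mathbb B\) be the closed unit disc. For \(z\in\R^2\), Jensen's inequality and \(\phi\ge0\) give
\begin{equation}\label{eq:pointwise}
    \phi(K_iz)\le\frac1\pi\int_{z+\mathbb B}\phi(K_iy)\,dy
    \le2e^{(\|z\|+1)^2/2}\,\E[\phi(K_iZ)]
    \le\frac{2e^{(\|z\|+1)^2/2}}{p_{\min}}\,\E[\phi(Y_*)].
\end{equation}
For \(\xi\in\sphere1\), we have
\[
    \max_i\|K_i'\xi\|^2\ge\sum_{i=1}^np_i\|K_i'\xi\|^2=1+\sum_{i=1}^np_i(h_i'\xi)^2\ge1+\rho.
\]
Comparing support functions, we see that the convex hull of \(\bigcup_iK_i\mathbb B\) contains \(\sqrt{1+\rho}\,\mathbb B\). Every \(x\in\R^2\) is therefore a convex combination of points \(K_iz\) with \(\|z\|\le\|x\|/\sqrt{1+\rho}\). By \eqref{eq:pointwise},
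\[
    \phi(x)\le\frac2{p_{\min}}\exp\left(\frac12\Bigl(\frac{\|x\|}{\sqrt{1+\rho}}+1\Bigr)^2\right)\E[\phi(Y_*)].
\]
Choose \(\beta\in\bigl(\frac1{1+\rho},1\bigr)\). Since \(\Delta w_\beta\le\|x\|^2w_\beta\), we conclude that
\[
    \int\Delta\phi\;w_\beta=\int\phi\,\Delta w_\beta\le\int\|x\|^2\phi\;w_\beta\le C\,\E[\phi(Y_*)].\qedhere
\]
\end{proof}

\begin{proposition}[A tiny dilation restores convex order]\label{prop:flat}
For all integers \(N\ge1\), there exist \(C_N,\delta_N>0\) such that
\[
    \forall\delta\in(0,\delta_N],\quad X_{1+\delta}\cxle\bigl(1+C_N\delta^N\bigr)Y_*.
\]
\end{proposition}

\begin{proof}
Take \(\beta\) from Lemma~\ref{lem:tails}, set \(\theta=(1-\beta)/(3N)\), and define \(\delta_N>0\) by \((1+\delta_N)^{-2}=1-\theta\). The positive constants \(A_1,A_2,A_3\) below may depend on \(N\), but not on \(\phi\), \(\delta\) or \(T\).

Let \(\phi\in\Phi\) and \(\delta\in(0,\delta_N]\). For \(s\in[1,1+\delta]\), Gaussian integration by parts gives
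\[
    \frac d{ds}\E[\phi(X_s)]=s\,\E[\partial_{22}\phi(X_s)]\le\frac1{2\pi}\int\partial_{22}\phi\;w_{1-\theta}.
\]
We integrate in \(s\) and apply Lemma~\ref{lem:weighted}. As \((5+x_2^2)w_\theta\) is bounded,
\begin{equation}\label{eq:cost}
    \E[\phi(X_{1+\delta})]-\E[\phi(Z)]\le A_1\delta\int x_1^2\,\Delta\phi\;w_{1-2\theta}.
\end{equation}
Put \(u(x)=e^{3\theta\|x\|^2/2}\). Since \(x_1^2w_\theta\) is bounded and \(\beta=1-3N\theta\), we have both
\[
    x_1^2w_{1-2\theta}=u\,x_1^2w_{1+\theta}
    \quad\text{and}\quad
    x_1^2w_{1-2\theta}\le A_2w_{1-3\theta}=A_2u^{1-N}w_\beta.
\]
Let \(T>0\). Using the first relation where \(u\le T\) and the second elsewhere, we get
\[
    x_1^2w_{1-2\theta}\le T\,x_1^2w_{1+\theta}+A_2T^{1-N}w_\beta.
\]
With Lemmas~\ref{lem:gain} and~\ref{lem:tails}, inequality \eqref{eq:cost} becomes
\[
    \E[\phi(X_{1+\delta})]-\E[\phi(Z)]\le A_3\delta\Bigl(T\,D(\phi)+T^{1-N}\E[\phi(Y_*)]\Bigr).
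\]
We choose \(T=1/(A_3\delta)\) and set \(c=1+(A_3\delta)^N\). By the definition of \(D(\phi)\),
\[
    \E[\phi(X_{1+\delta})]\le c\,\E[\phi(Y_*)]\le\E[\phi(cY_*)].
\]
The last inequality holds because \(\phi\) is convex, \(\phi(0)=0\) and \(c\ge1\).
\end{proof}

\subsection{Convex order is not a semialgebraic condition}

A subset of a Euclidean space is semialgebraic if it is a finite Boolean combination of sets defined by polynomial inequalities. A function is semialgebraic if its graph is. We use two classical facts. First, by the Tarski--Seidenberg theorem, a set defined from semialgebraic conditions by quantifiers over finitely many real variables is semialgebraic \cite[Section~2.2]{BCR}. Second, if \(f:(a,+\infty)\to\R\) is semialgebraic, then \(|f(t)|\le t^m\) for some integer \(m\) and all large \(t\) \cite[Proposition~2.6.1]{BCR}.

For fixed \(d\) and \(p\), let
\[
    \mathcal G\subset\mathcal C\subset\mathcal P
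\]
be the sets of \((\Sigma,\Sigma_1,\ldots,\Sigma_n)\in(\mathcal S_d^+)^{n+1}\) for which \eqref{eq:G}, \(X\cxle Y\) and \eqref{eq:P} hold, respectively. By the first fact, \(\mathcal G\) and \(\mathcal P\) are semialgebraic.

\begin{theorem}[Complete classification]\label{thm:classification}
Let \(d,n\ge1\), and fix weights \(p\). The following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item \(d=1\) or \(n\le2\);
    \item projections characterise convex order, that is, \(\mathcal C=\mathcal P\);
    \item the coupling condition characterises convex order, that is, \(\mathcal C=\mathcal G\);
    \item \(\mathcal C\) is semialgebraic.
\end{enumerate}
The same holds if the three sets are restricted to positive definite matrices.
\end{theorem}

\begin{proof}
Under (i), we have \(\mathcal G=\mathcal P\) by \cite{JP,Gueant}, or by Theorem~\ref{thm:dilation} below. This gives (ii) and (iii), and each of these implies (iv).

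It remains to show that (iv) fails when \(d\ge2\) and \(n\ge3\). Suppose that it holds. With \(s=1+\delta\) and \(c=1+\varepsilon\), the covariance matrices of the Gaussian and of the mixture components in \eqref{eq:padding} are positive definite and polynomial in \((\delta,\varepsilon)\). The set
\[
    \mathcal A=\bigl\{(\delta,\varepsilon)\in(0,+\infty)\times[0,+\infty)\bigm|X_{1+\delta}\cxle(1+\varepsilon)Y_*\bigr\}
\]
is then semialgebraic. So is the function \(\eta(\delta)=\inf\{\varepsilon\mid(\delta,\varepsilon)\in\mathcal A\}\), which is finite for small \(\delta\) by Proposition~\ref{prop:flat}.

If \(\eta(\delta)\) were zero, passing to the limit in Lipschitz convex tests would give \(X_{1+\delta}\cxle Y_*\), contrary to Proposition~\ref{prop:family}. Hence \(\eta>0\). The second fact, applied to \(t\mapsto1/\eta(1/t)\), provides an integer \(m\ge0\) such that \(\eta(\delta)\ge\delta^m\) for all small \(\delta\). This contradicts Proposition~\ref{prop:flat} with \(N=m+1\).
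\end{proof}

\section{A Gaussian dominated by a dilated Gaussian mixture}\label{sec:positive}

We now return to the general setting \eqref{eq:setting} and ask how much ordered projections do imply. We first rewrite \eqref{eq:G} as a family of trace inequalities. We then derive these inequalities from \eqref{eq:P} up to a factor, and show that this factor cannot be substantially reduced. We say that \eqref{eq:G} holds for \((X,cY)\) if it holds with each \(\Sigma_i\) replaced by \(c^2\Sigma_i\).

\subsection{The meaning of the coupling condition}

Let \(\|A\|_*=\tr\bigl((AA')^{1/2}\bigr)\) be the trace norm of a matrix \(A\). A contraction is a matrix of operator norm at most \(1\). For \(A\in\mathcal M_d\), the norm \(\|A\|_*\) is the maximum of \(\tr(AC)\) over contractions \(C\in\mathcal M_d\).

Geometrically, \eqref{eq:P} says that an ellipsoid is contained in a Minkowski sum of ellipsoids. Representations such as (iv) below are the classical way of producing ellipsoids inside such a sum; see \cite{BTN,KV}.

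\begin{theorem}[Gaussian couplings and samples]\label{thm:coupling}
The following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item condition \eqref{eq:G};
    \item \(\Gauss(0,\Sigma)^{\otimes k}\cxle\sum_{i=1}^np_i\,\Gauss(0,\Sigma_i)^{\otimes k}\) for all \(k\ge1\);
    \item \(\|B\Sigma^{1/2}\|_*\le\sum_{i=1}^np_i\|B\Sigma_i^{1/2}\|_*\) for all \(B\in\mathcal M_d\);
    \item \(\Sigma^{1/2}=\sum_{i=1}^np_i\Sigma_i^{1/2}C_i\) for some contractions \(C_1,\ldots,C_n\in\mathcal M_d\).
\end{enumerate}
\end{theorem}

\begin{proof}
(i)\(\Rightarrow\)(ii). Taking \(k\) independent vectors with distribution \(\Gauss(0,\Gamma)\) shows that \eqref{eq:G} holds for the product distributions on \(\R^{dk}\). We then apply \eqref{eq:chain}.

(ii)\(\Rightarrow\)(iii). View \(\R^{dk}\) as the space of \(d\times k\) matrices, and consider the convex function \(\phi_k(x)=\|Bx\|_*/\sqrt k\). Let \(G_k\) be a \(d\times k\) matrix with independent standard Gaussian entries. For \(S\in\mathcal S_d^+\), the matrix \(S^{1/2}G_k\) has distribution \(\Gauss(0,S)^{\otimes k}\). By the law of large numbers,
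\[
    \phi_k(S^{1/2}G_k)=\tr\Bigl(\bigl(BS^{1/2}\,\tfrac1kG_kG_k'\,S^{1/2}B'\bigr)^{1/2}\Bigr)
    \longrightarrow\|BS^{1/2}\|_*
\]
in probability. The second moments are at most \(d\tr(BSB')\), so the expectations converge too. Testing (ii) with \(\phi_k\) and letting \(k\to+\infty\) gives (iii).

(iii)\(\Rightarrow\)(iv). As the \(C_i\) range over contractions, the matrices \(M=\sum_ip_i\Sigma_i^{1/2}C_i\) form a compact convex set. The maximum of \(\tr(BM)\) over this set is \(\sum_ip_i\|B\Sigma_i^{1/2}\|_*\), which is at least \(\tr(B\Sigma^{1/2})\) by (iii). No linear form separates \(\Sigma^{1/2}\) from the set, so \(\Sigma^{1/2}\) belongs to it.

(iv)\(\Rightarrow\)(i). Let \(Z,W\sim\Gauss(0,I_d)\) be independent, and set
\[
    Y_i=\Sigma_i^{1/2}\bigl(C_iZ+(I_d-C_iC_i')^{1/2}W\bigr)\sim\Gauss(0,\Sigma_i).
\]
Then \(\sum_ip_iY_i\) is the sum of \(\Sigma^{1/2}Z\) and a linear function of \(W\), so its covariance matrix is at least \(\Sigma\). The covariance matrix \(\Gamma\) of \((Y_1,\ldots,Y_n)\) satisfies \eqref{eq:G}.
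\end{proof}

Condition \eqref{eq:P} is the restriction of (iii) to matrices \(B\) of rank one.

\begin{remark}[Convex order without a Gaussian coupling]
Criterion (iii) makes the strict inclusion \(\mathcal G\subsetneq\mathcal C\) explicit. In the family \eqref{eq:family}, take \(B=\diag(1,2\delta)\). Since \(\|A\|_*^2=\tr(AA')+2|\det A|\) on \(\mathcal M_2\),
\[
    \|BK_i\|_*=\sqrt{(1+a_i+2\delta)^2+4\delta^2b_i^2}\le1+a_i+2\delta+\delta^2.
\]
If \eqref{eq:G} holds for \((X_{1+\delta},cY_*)\), then \(1+2\delta(1+\delta)\le c(1+\delta)^2\), that is, \(c\ge1+\delta^2/(1+\delta)^2\). For small \(\delta\), the pair \(\bigl(X_{1+\delta},(1+\delta^3)Y_*\bigr)\) therefore violates \eqref{eq:G}. It is in convex order by Proposition~\ref{prop:flat} with \(N=4\).
\end{remark}

\subsection{From projections to convex order}

We consider matrices \(M_0,M_1,\ldots,M_n\in\mathcal S_d^+\) such that
\begin{equation}\label{eq:domination}
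    \forall\xi\in\R^d,\quad\|M_0\xi\|\le\sum_{i=1}^n\|M_i\xi\|,
\end{equation}
and we seek to bound \(\tr M_0\). In view of Theorem~\ref{thm:coupling}, the case \(n=2\) is a reformulation of Gu\'eant's theorem. We include a short proof. As in \cite[Lemma~6]{Gueant}, the key is that the triangle inequality is an equality along generalised eigenvectors.

\begin{lemma}[Two matrices]\label{lem:two}
If \eqref{eq:domination} holds with \(n=2\), then \(\tr M_0\le\tr M_1+\tr M_2\).
\end{lemma}

\begin{proof}
Adding \(\varepsilon I_d\) to \(M_1\) preserves \eqref{eq:domination}, so we may assume that \(M=M_1+M_2\) is positive definite. Let \((u_k)\) be an orthonormal eigenbasis of \(M^{-1/2}M_1M^{-1/2}\), with eigenvalues \(t_k\in[0,1]\), and set \(\xi_k=M^{-1/2}u_k\). Then
\[
    M_1\xi_k=t_kM\xi_k,\qquad M_2\xi_k=(1-t_k)M\xi_k
    \qquad\text{and}\qquad\sum_k\xi_k\xi_k'=M^{-1}.
\]
By \eqref{eq:domination}, \(\|M_0\xi_k\|\le\|M\xi_k\|\). Hence
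\[
    \tr M_0=\sum_k(M_0\xi_k)'M\xi_k\le\sum_k\|M\xi_k\|^2=\tr M.\qedhere
\]
\end{proof}

For general \(n\), two ideas from the theory of projection constants are useful. Writing a projection as the average of the identity and a reflection goes back to Sobczyk~\cite{Sobczyk}. The number \(\lambda_d\), which arises from averaging over the sphere, is the projection constant of Euclidean space; see \cite{Grunbaum}.

\begin{proposition}[A trace inequality]\label{prop:trace}
If \eqref{eq:domination} holds, then \(\tr M_0\le c_{d,n}\sum_{i=1}^n\tr M_i\).
\end{proposition}

\begin{proof}
We prove the three bounds in \eqref{eq:constants} in turn.

Split \(\{1,\ldots,n\}\) into two sets \(J_1,J_2\) of cardinality at most \(m=\lceil n/2\rceil\), and put \(N_l=\bigl(m\sum_{i\in J_l}M_i^2\bigr)^{1/2}\). By the Cauchy--Schwarz inequality, \(\|M_0\xi\|\le\|N_1\xi\|+\|N_2\xi\|\). Moreover, \(\tr N_l/\sqrt m\) is the trace norm of the block row \((M_i)_{i\in J_l}\), which is at most \(\sum_{i\in J_l}\tr M_i\) by the triangle inequality. Lemma~\ref{lem:two} gives the first bound.

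For the second, write \(|x|_1=\sum_i\|x_i\|\) for \(x=(x_1,\ldots,x_n)\in(\R^d)^n\), so that \(|x|_1\le\sqrt n\,\|x\|\). Consider the subspace
\[
    E=\{(M_1\xi,\ldots,M_n\xi)\mid\xi\in\R^d\}.
\]
By \eqref{eq:domination}, the formula \(T(M_1\xi,\ldots,M_n\xi)=M_0\xi\) defines a linear map \(T:E\to\R^d\) with \(\|Tx\|\le|x|_1\). The orthogonal projection onto \(E\) can be written \(\Pi=(I+R)/2\), where \(R\) is orthogonal. Let \(\iota_i:\R^d\to(\R^d)^n\) be the inclusion of the \(i\)th block, and set \(A_i=T\Pi\iota_i\). Then \(M_0=\sum_iA_iM_i\) and
\[
    \forall y\in\R^d,\quad
    \|A_iy\|\le\frac{|\iota_iy|_1+|R\iota_iy|_1}2\le\frac{1+\sqrt n}2\,\|y\|.
\]
Taking traces gives the second bound.

For the third, let \(U\) be uniform on \(\sphere{d-1}\). Its first coordinate satisfies \(\E[|U_1|]=\lambda_d/d\). If \((u_k)\) is an orthonormal eigenbasis of \(M_i\) with eigenvalues \(\mu_k\), then \(\|M_iU\|\le\sum_k\mu_k|u_k'U|\). Therefore
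\[
    \frac{\tr M_0}d=\E[U'M_0U]\le\E[\|M_0U\|]\le\sum_{i=1}^n\E[\|M_iU\|]\le\frac{\lambda_d}d\sum_{i=1}^n\tr M_i.\qedhere
\]
\end{proof}

\begin{theorem}[Mixtures with any number of components]\label{thm:dilation}
Let \(d,n\ge1\), and let \(X\) and \(Y\) be as in \eqref{eq:setting}. If \(X\projcxle Y\), then \eqref{eq:G} holds for \((X,c_{d,n}Y)\). In particular,
\[
    X\cxle c_{d,n}Y.
\]
\end{theorem}

\begin{proof}
Let \(B\in\mathcal M_d\). By \eqref{eq:P} applied to \(B'\xi\), the matrices \(M_0=(B\Sigma B')^{1/2}\) and \(M_i=p_i(B\Sigma_iB')^{1/2}\) satisfy \eqref{eq:domination}. Proposition~\ref{prop:trace} gives
\[
    \|B\Sigma^{1/2}\|_*\le c_{d,n}\sum_{i=1}^np_i\|B\Sigma_i^{1/2}\|_*.
\]
We conclude by Theorem~\ref{thm:coupling} and \eqref{eq:chain}.
\end{proof}

\subsection{Optimality of the dilation factors}

For convex \(\phi\), the function \(c\mapsto\E[\phi(cY)]\) is even and convex, hence nondecreasing on \(\R_+\). It is continuous when \(\phi\) is Lipschitz. The factors \(c\ge0\) such that \(X\cxle cY\) thus form a closed half-line, when there are any.

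\begin{definition}[Optimal factors]
We denote by \(\kappa(d,p)\) the smallest \(c\ge0\) such that \(X\projcxle Y\) implies \(X\cxle cY\) for all \(\Sigma,\Sigma_1,\ldots,\Sigma_n\in\mathcal S_d^+\). We denote by \(\kappa_n\) the smallest \(c\ge0\) such that, in every dimension, \eqref{eq:domination} implies \(\tr M_0\le c\sum_{i=1}^n\tr M_i\).
\end{definition}

Both constants are at least \(1\). Adding zero coordinates shows that \(\kappa(d,p)\) is nondecreasing in \(d\). Our lower bounds use four classical results, in which \(g_k\) denotes a standard Gaussian vector in \(\R^k\).
\begin{itemize}
    \item \emph{Gordon's inequality}~\cite{Gordon}. If \(\mathcal T\subset\sphere{N-1}\) is closed and nonempty, and \(G\) is a \(k\times N\) matrix with independent standard Gaussian entries, then
    \[
        \E\Bigl[\min_{x\in\mathcal T}\|Gx\|\Bigr]\ge\E[\|g_k\|]-\E\Bigl[\max_{x\in\mathcal T}g_N'x\Bigr].
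    \]
    \item \emph{Kashin's theorem}~\cite{Kashin}. There is a universal \(\alpha>0\) such that, for all \(m\ge1\), some \(m\)-dimensional subspace \(E\subset\R^{2m}\) satisfies \(\sum_j|x_j|\ge\alpha\sqrt m\,\|x\|\) for all \(x\in E\).
    \item \emph{Vaaler's theorem}~\cite{Vaaler}. The section of \([-1,1]^N\) by an \(m\)-dimensional linear subspace has \(m\)-dimensional volume at least \(2^m\).
    \item \emph{Urysohn's inequality}; see \cite{Schneider}. If a convex body \(Q\subset\R^m\) has the same volume as a ball of radius \(r\), then \(\E[\max_{y\in Q}g_m'y]\ge r\,\E[\|g_m\|]\).
\end{itemize}

\begin{theorem}[Size of the optimal factors]\label{thm:optimality}
There is a universal constant \(c_0>0\) such that, for all \(d,n\ge1\) and all weights \(p\),
\begin{equation}\label{eq:order}
    c_0\sqrt{\min(d,n)}\le\kappa(d,p)\le c_{d,n}\le\sqrt{\min(d,n)}.
\end{equation}
Moreover, for all weights \(p\),
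\begin{equation}\label{eq:dimension-free}
    \sup_{d\ge1}\kappa(d,p)=\kappa_n
    \qquad\text{and}\qquad
    \frac{\sqrt n}2\le\kappa_n\le\frac{1+\sqrt n}2.
\end{equation}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:dilation}, Proposition~\ref{prop:trace} and \(\lambda_d=d\,\E[|U_1|]\le\sqrt d\).

\emph{The lower bound in \eqref{eq:order}.} We may assume that \(n\ge2\). Set \(m=\min(d,\lfloor n/2\rfloor)\), so that \(m\ge\min(d,n)/3\). It suffices to give an example in dimension \(m\), and we work in the space \(E\subset\R^{2m}\) of Kashin's theorem. For \(i\le2m\), let \(v_i\) be the orthogonal projection of \(e_i\) onto \(E\). For \(i>2m\), let \(v_i=0\). Put
\[
    \Sigma=\alpha^2m\,I_E\quad\text{and}\quad\Sigma_i=p_i^{-2}v_iv_i'.
\]
For \(\xi\in E\), we have \(\sum_i|v_i'\xi|=\sum_j|\xi_j|\ge\alpha\sqrt m\,\|\xi\|\), so \eqref{eq:P} holds.

Let \(\phi\) be the support function of \(Q=E\cap[-1,1]^{2m}\). It is a norm on \(E\) with \(\phi(v_i)\le1\), so \(\E[\phi(Y)]\le2m\sqrt{2/\pi}\). The unit ball of \(\R^m\) has volume at most \((2\pi e/m)^{m/2}\). By Vaaler's theorem, a ball with the same volume as \(Q\) therefore has radius at least \(\sqrt{2m/(\pi e)}\). Since \(\E[\|g_m\|]\ge\sqrt{2m/\pi}\), Urysohn's inequality gives
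\[
    \E[\phi(X)]\ge\alpha\sqrt m\,\sqrt{\frac{2m}{\pi e}}\,\sqrt{\frac{2m}\pi}.
\]
Thus \(X\cxle cY\) forces \(c\ge\alpha\sqrt{m/(2\pi e)}\).

\emph{The identity in \eqref{eq:dimension-free}.} Let \(\bar\kappa=\sup_d\kappa(d,p)\). The proof of Theorem~\ref{thm:dilation} shows that \(\bar\kappa\le\kappa_n\). Conversely, suppose that \eqref{eq:domination} holds, and set \(\Sigma=M_0^2\) and \(\Sigma_i=p_i^{-2}M_i^2\). For \(\xi_1,\ldots,\xi_k\in\R^d\), the triangle inequality in \(\R^k\) gives
\[
    \Bigl(\sum_{l=1}^k\|M_0\xi_l\|^2\Bigr)^{1/2}\le\sum_{i=1}^n\Bigl(\sum_{l=1}^k\|M_i\xi_l\|^2\Bigr)^{1/2}.
\]
This is \eqref{eq:P} for the product distributions on \(\R^{dk}\). By the definition of \(\bar\kappa\),
\[
    \forall k\ge1,\quad\Gauss(0,\Sigma)^{\otimes k}\cxle\sum_{i=1}^np_i\,\Gauss(0,\bar\kappa^2\Sigma_i)^{\otimes k}.
\]
Theorem~\ref{thm:coupling}, with \(B=I_d\) in (iii), yields \(\tr M_0\le\bar\kappa\sum_i\tr M_i\). Hence \(\kappa_n\le\bar\kappa\).

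\emph{The lower bound in \eqref{eq:dimension-free}.} Since \(\kappa_n\ge1\), we may assume that \(n\ge5\). Fix \(\tau\in[1,\sqrt{n/2})\). For even \(m\), set \(N=nm\), write \(x\in\R^N\) as \((x_1,\ldots,x_n)\) with \(x_i\in\R^m\), and consider
\[
    \mathcal T=\Bigl\{x\in\sphere{N-1}\Bigm|\sum_{i=1}^n\|x_i\|\le\tau\Bigr\}.
\]
As \(m\to+\infty\) with \(n\) fixed, the law of large numbers gives
\[
    \E\Bigl[\max_{x\in\mathcal T}g_N'x\Bigr]\le\tau\,\E\Bigl[\max_{i\le n}\|(g_N)_i\|\Bigr]\sim\tau\sqrt m
    \qquad\text{and}\qquad
    \E[\|g_{N/2}\|]\sim\sqrt{n/2}\,\sqrt m.
\]
For large \(m\), Gordon's inequality thus provides a matrix with \(N/2\) rows whose kernel does not meet \(\mathcal T\). Let \(E\) be a subspace of this kernel of dimension \(N/2\). Then \(\tau\|x\|\le\sum_i\|x_i\|\) on \(E\).

Let \(M_i\) be the positive semidefinite operator on \(E\) such that \(\|M_ix\|=\|x_i\|\) for all \(x\in E\), and let \(M_0=\tau I_E\). These operators satisfy \eqref{eq:domination}. The operators \(M_1,\ldots,M_n\) have rank at most \(m\), and their squares add up to \(I_E\). They therefore have at most \(N\) nonzero eigenvalues in total, with sum of squares \(N/2\). By the Cauchy--Schwarz inequality, \(\sum_{i\ge1}\tr M_i\le N/\sqrt2\). As \(\tr M_0=\tau N/2\), we obtain \(\kappa_n\ge\tau/\sqrt2\). Letting \(\tau\uparrow\sqrt{n/2}\) completes the proof.
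\end{proof}

We finally measure the gap in the first implication of \eqref{eq:chain}. When the number of components is unrestricted, it can be computed exactly.

\begin{theorem}[Exact loss in the coupling condition]\label{thm:conservative}
Fix \(d\ge1\) and \(c\ge0\). The implication
\[
    X\cxle Y\quad\Longrightarrow\quad\eqref{eq:G}\text{ holds for }(X,cY)
\]
is valid for all \(n\), all weights and all covariance matrices in \eqref{eq:setting} if and only if \(c\ge\lambda_d\). The same is true with the hypothesis \(X\projcxle Y\).
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dilation}, any \(c\ge\lambda_d\) works under either hypothesis.

Conversely, fix \(\varepsilon>0\), and take a polytope containing the unit ball whose vertices have norm at most \(1+\varepsilon\). Triangulate it without adding vertices. Let \(U\) be uniform on \(\sphere{d-1}\). Given \(U\), draw a vertex \(W\) according to the barycentric coordinates of \(U\) in the triangulation, so that \(\E[W\mid U]=U\). Let \(v_1,\ldots,v_n\) be the vertices with \(p_i=\mathbb P(W=v_i)>0\).

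Let \(R\) be distributed as \(\|g_d\|\) and \(V\) as \(U_1\), with \(R\), \(V\) and \((U,W)\) independent. Write \(\mu=\E[|V|]=\lambda_d/d\). Since \(RV\) is a standard Gaussian variable independent of \(W\),
\[
    Y=\frac{RVW}\mu\sim\sum_{i=1}^np_i\,\Gauss\bigl(0,\mu^{-2}v_iv_i'\bigr).
\]
Moreover,
\[
    X=\E[Y\mid R,\operatorname{sign}V,U]=R\operatorname{sign}(V)\,U\sim\Gauss(0,I_d).
\]
By Jensen's inequality, \(X\cxle Y\). If \eqref{eq:G} holds for \((X,cY)\), then Theorem~\ref{thm:coupling}(iii) with \(B=I_d\) gives \(d\le c(1+\varepsilon)/\mu\). Hence \(c\ge\lambda_d/(1+\varepsilon)\), and \(\varepsilon\) is arbitrary.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Projections characterise the domination of a centred Gaussian distribution by a centred Gaussian mixture exactly when \(d=1\) or \(n\le2\), whatever the weights. In all other cases, convex order lies strictly between the two conditions of Jourdain and Pag\`es and has no semialgebraic description. Ordered projections still give convex order after a dilation of order \(\sqrt{\min(d,n)}\), and the best dimension-free factor is \(\sqrt n/2+O(1)\).

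We have not determined the exact value of \(\kappa_n\) for any \(n\ge3\). Theorems~\ref{thm:counterexample} and~\ref{thm:optimality} show that it exceeds \(1\) and place it in an interval of length \(1/2\). Nor do we know the exact value of \(\sup_{n,p}\kappa(d,p)\), which lies between \(c_0\sqrt d\) and \(\lambda_d\).

Jourdain and Pag\`es also consider the stronger requirement that \(\Gauss(0,\Sigma)\cxle\sum_ip_i\,\Gauss(x_i,\Sigma_i)\) for all means with \(\sum_ip_ix_i=0\), which follows from \eqref{eq:G}. By Theorem~\ref{thm:counterexample}, condition \eqref{eq:P} does not imply it. By Theorem~\ref{thm:dilation}, it does once each \(\Sigma_i\) is multiplied by \(c_{d,n}^2\). We leave open whether this stronger requirement implies \eqref{eq:G} when \(d\ge2\) and \(n\ge3\).

\end{document}
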